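\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Commutator Proof of the Semiclassical $L^{p}$ Estimates on Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tacy's $L^{p}$ estimates for the restriction of a localised $O(h)$ quasimode to a submanifold. It covers every codimension and every $2\leq p\leq\infty$, endpoints included. No parametrix is constructed and the method of stationary phase is not used. The dispersive bounds come instead from one commutator identity, which shows that the mass density of a solution has a rapidly decaying Fourier transform.
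\end{abstract}

Consider a semiclassical pseudodifferential operator $P$ with real principal symbol on an $n$-dimensional Riemannian manifold $M$. A quasimode of $P$ is a family $u=u(h)$ with $\norm{u}_{L^{2}}=1$ and $\norm{Pu}_{L^{2}}=O(h)$ as $h\to0$. Suppose that $u$ is localised in phase space and that the characteristic set of $P$ is positively curved in each fibre. Tacy \cite{tacy} then bounded the $L^{p}$ norm of $u$ on any submanifold $Y$ by a sharp power of $h$, with an extra logarithm in one case. Her result is Theorem \ref{main} below. Our purpose is to prove it by more elementary means.

The basic example is $P=h^{2}\Delta_{g}-1$ on a compact manifold, whose quasimodes include the Laplacian eigenfunctions of frequency $1/h$. For these Sogge \cite{sogge} found the $L^{p}(M)$ estimates, which Koch, Tataru and Zworski \cite{ktz} extended to semiclassical operators. The $L^{p}(Y)$ estimates for eigenfunctions are due to Burq, G\'erard and Tzvetkov \cite{bgt} and Hu \cite{hu}, and are related to the work of Greenleaf and Seeger \cite{gs} on fold singularities. Later Hassell and Tacy \cite{ht} treated curved hypersurfaces and Blair \cite{blair} treated rough metrics. Recently Wang and Zhang \cite{wz} determined how far the logarithm can be improved for eigenfunctions.

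All of these arguments work with an oscillatory integral or wave packet representation of a propagator or spectral projector. In \cite{tacy} the propagator is written as a Fourier Integral Operator, and stationary phase gives an $L^{1}\to L^{\infty}$ bound. A harder $L^{2}\to L^{2}$ bound then needs derivative estimates on the resulting amplitude and a further oscillatory integral argument. Here the two bounds are cases of a single statement, Proposition \ref{dispersive}, which is proved from the symbol calculus and conservation of mass. The facts we take for granted are listed in Section \ref{semiclassical}.

\section*{Acknowledgements}
The reduction to an evolution equation follows \cite{ktz,tacy}. The $TT^{\star}$ argument of Section \ref{strichartz} is Tacy's variant of the one in Keel-Tao \cite{keel}. Proving dispersion with commuting vector fields is an idea of Klainerman, see \cite{klainerman}. The closest precedent we know for Section \ref{commutators} is Wong \cite{wong}, who obtains decay for the free Schr\"odinger equation by using the Galilean vector fields to differentiate $|u|^{2}$. Lemma \ref{energy} is the first step of the usual proof of Egorov's theorem, and gaining decay through repeated commutators is familiar from conjugate operator theory, see for example \cite{gls}. What we believe to be new is Lemma \ref{density} and its use to obtain dispersion on subspaces of every codimension.

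\section{Semiclassical Analysis}\label{semiclassical}

Let $S$ be the space of smooth functions on $\R^{2d}$ that are bounded together with all their derivatives. Symbols may depend on $h$ and on other parameters, and $b\in S$ always means that the bounds are uniform. We write
$$b^{w}f(x)=\frac{1}{(2\pi h)^{d}}\iint e^{\frac{i}{h}(x-x')\cdot\xi}\,b\Big(\frac{x+x'}{2},\xi\Big)f(x')\,dx'd\xi,\qquad\Psi=\{b^{w}:b\in S\},$$
and $\{b,c\}=\partial_{\xi}b\cdot\partial_{x}c-\partial_{x}b\cdot\partial_{\xi}c$. Real symbols give symmetric operators. We use the following facts from \cite[Chapter 4]{zworski}.
\begin{itemize}
\item[(C1)] Operators in $\Psi$ preserve the Schwartz space $\mathcal{S}$ and are uniformly bounded on $L^{2}$.
\item[(C2)] For $b,c\in S$ and any $N$ there is $r\in S$, supported in $\supp b\cap\supp c$, with
$$b^{w}c^{w}-\Big(bc+\frac{h}{2i}\{b,c\}+h^{2}r\Big)^{w}\in h^{N}\Psi.$$
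\item[(C3)] $[x_{j},b^{w}]=ih(\partial_{\xi_{j}}b)^{w}$, and $e^{-i\theta\cdot x}b^{w}e^{i\theta\cdot x}$ has symbol $b(x,\xi+h\theta)$.
\end{itemize}
Operators on $M$ are built from charts as in \cite[Chapter 14]{zworski}. For a cutoff $\chi\in C_{c}^{\infty}(T^{\star}M)$ supported over one chart, $\chi(x,hD)$ denotes the left quantisation in that chart, so $\chi(x,hD)u$ is supported in the projection of $\supp\chi$. Up to an $O(h^{\infty})$ smoothing operator, a change of chart alters $\chi$ only by lower order terms with the same support. We allow cutoffs to contain such terms.

\begin{defin}
The family $u$ is localised if $u=\chi(x,hD)u+O_{\mathcal{S}}(h^{\infty})$ for some $\chi\in C_{c}^{\infty}(T^{\star}M)$.
\end{defin}

\begin{defin}
A real symbol $p(x,\xi)$ is admissible if, for every $x\in M$,
\begin{itemize}
\item[(A1)] $\partial_{\xi}p(x,\xi)\neq0$ wherever $p(x,\xi)=0$;
\item[(A2)] the hypersurface $\{\xi:p(x,\xi)=0\}$ has positive definite second fundamental form.
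\end{itemize}
\end{defin}

\begin{thm}[Tacy]\label{main}
Let $M$ be a smooth Riemannian manifold without boundary, of dimension $n$, and $Y$ a smooth embedded submanifold of dimension $k$, where $1\leq k\leq n-1$. Let $P$ have admissible principal symbol, and let $u$ be localised with $\norm{u}_{L^{2}}=1$ and $\norm{Pu}_{L^{2}}=O(h)$. Then for $2\leq p\leq\infty$ and small $h$ we have $\norm{u}_{L^{p}(Y)}\lesssim\Lambda(h)$, where
$$\Lambda(h)=\begin{cases}
h^{-\left(\frac{n-1}{4}-\frac{n-2}{2p}\right)}&\text{if }k=n-1\text{ and }p\leq\frac{2n}{n-1},\\
h^{-1/2}\log^{1/2}(1/h)&\text{if }k=n-2\text{ and }p=2,\\
h^{-\left(\frac{n-1}{2}-\frac{k}{p}\right)}&\text{otherwise.}
\end{cases}$$
\end{thm}

\begin{remark}
As in \cite{tacy} the estimate is local, and the $O_{\mathcal{S}}(h^{\infty})$ remainder is understood to be negligible on $Y$. We take $Y$ to be a closed subset of $M$; otherwise the proof applies to each compact part of $Y$. Some such convention is needed, since an embedded curve in a compact surface may have infinite length. The bound at a point ($k=0$) follows from the case $k=1$, $p=\infty$.
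\end{remark}

The idea of the proof is as follows. Locally $u$ solves an evolution equation with a convex Hamiltonian. Take a solution $v$ that starts within distance $h$ of a subspace of codimension $m$. After time $t$ its mass should be spread evenly over distances of order $t$ in the $m$ normal directions. We prove this by showing that the Fourier transform $\langle e^{i\theta\cdot x}v,v\rangle$ of $|v|^{2}$ decays rapidly in $t|\theta|$ for normal $\theta$. The decay comes from commuting $e^{i\theta\cdot x}$ with the operator that measures initial position.

Section \ref{factorisation} derives the evolution equation. Section \ref{strichartz} shows that two dispersive bounds give the quantity $\Lambda(h)$. These bounds are proved in Section \ref{commutators}, and Section \ref{completion} assembles the pieces.

\section{Symbol Factorisation}\label{factorisation}

From now on $d=n-1$. Local coordinates are written $(t,x)\in\R\times\R^{d}$, with $x=(y,z)\in\R^{k-1}\times\R^{n-k}$, and the dual variables are $(\tau,\xi)$. We work with operators $L=hD_{t}+a^{w}(t,x,hD_{x})$, where $a$ is real and, for some closed ball $B\subset\R^{d}$ and some $c_{0}>0$,
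\begin{equation}\label{convex}
a\text{ and all its derivatives are bounded},\qquad\partial_{\xi}^{2}a\geq c_{0}\ \text{ whenever }\xi\in B.
\end{equation}

\begin{prop}\label{reduction}
Let $\nu\in T^{\star}M$ lie over a point of $Y$. There are coordinates in which $Y=\{z=0\}$ and $\nu=(0,0,\tau_{0},\xi_{0})$, and a symbol $a$ satisfying \eqref{convex} with $B$ centred at $\xi_{0}$, such that $w=\chi(t,x,hD)u$ obeys
$$\norm{Lw}_{L^{2}(\R^{n})}\lesssim h$$
for every cutoff $\chi$ supported sufficiently near $\nu$.
\end{prop}

\begin{proof}
Start from any coordinates centred at the base point of $\nu$ in which $Y=\{z=0\}$. We first find smooth functions $a_{0}$ and $e$ such that, near $\nu$,
\begin{equation}\label{factor}
\tau+a_{0}(t,x,\xi)=e\,p,\qquad\partial_{\xi}^{2}a_{0}>0.
\end{equation}
If $p(\nu)\neq0$, take $a_{0}=|\xi|^{2}$ and divide by $p$.

If $p(\nu)=0$, then by (A1) the fibre derivative of $p$ at $\nu$ is a non-zero tangent vector $V$. We can arrange that $dt(V)\neq0$: if this fails, replace $t$ by $t+x_{j}$, where $dx_{j}(V)\neq0$. We still have $Y=\{z=0\}$, and now $\partial_{\tau}p(\nu)\neq0$. The implicit function theorem gives the factorisation in \eqref{factor}. The second fundamental form of the graph $\tau=-a_{0}(0,0,\xi)$ is a non-zero multiple of $\partial_{\xi}^{2}a_{0}$, so this matrix is definite by (A2). After replacing $t$ by $-t$ if necessary, it is positive.

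To extend $a_{0}$, put
$$a(t,x,\xi)=\varphi_{1}(\xi)\,a_{0}\big(\varphi_{2}(t,x)t,\ \varphi_{2}(t,x)x,\ \xi\big),$$
where $0\leq\varphi_{1},\varphi_{2}\leq1$ are cutoffs with small supports, equal to $1$ near $\xi_{0}$ and near the origin respectively. Then \eqref{convex} holds for a small ball $B$, and $a=a_{0}$ near $\nu$. By \eqref{factor} the operators $L\chi(t,x,hD)$ and $(e\chi)(t,x,hD)P$ have the same principal symbol. Both are compactly microlocalised, so their difference is $O(h)$ on $L^{2}$. Apply them to $u$.
\end{proof}

Thus the regions where $P$ is elliptic, or where its flow is transverse to $Y$, need no separate treatment.

The operators $a^{w}(t)$ are bounded and self-adjoint on $L^{2}(\R^{d})$, and bounded on each weighted Sobolev space. Hence $Lv=0$ has a unitary propagator $U(t,s)$ which preserves $\mathcal{S}$, and Duhamel's formula reads
\begin{equation}\label{duhamel}
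v(t)=U(t,s)v(s)+\frac{i}{h}\int_{s}^{t}U(t,r)(Lv)(r)\,dr.
\end{equation}

\section{Strichartz Estimates}\label{strichartz}

\begin{prop}\label{ttstar}
Let $I$ be a bounded interval. Suppose that the operators $W(t):L^{2}(\R^{d})\to L^{2}(\R^{k-1})$ satisfy, for $t,s\in I$,
\begin{align}
\norm{W(t)W(s)^{\star}}_{L^{1}\to L^{\infty}}&\lesssim\big(h(h+|t-s|)\big)^{-\frac{n-1}{2}},\label{one}\\
\norm{W(t)W(s)^{\star}}_{L^{2}\to L^{2}}&\lesssim\big(h(h+|t-s|)\big)^{-\frac{n-k}{2}}.\label{two}
\end{align}
Then $\norm{W(t)g}_{L^{p}(I\times\R^{k-1})}\lesssim\Lambda(h)\norm{g}_{L^{2}}$ for $2\leq p\leq\infty$.
\end{prop}

\begin{proof}
By the Riesz-Thorin theorem,
$$\norm{W(t)W(s)^{\star}}_{L^{p'}\to L^{p}}\lesssim h^{-\gamma}(h+|t-s|)^{-\gamma},\qquad\gamma=\frac{n-1}{2}-\frac{k-1}{p}.$$
Regard $W$ as one operator from $L^{2}(\R^{d})$ to $L^{p}(I\times\R^{k-1})$. Then $\norm{W}^{2}=\norm{WW^{\star}}_{L^{p'}\to L^{p}}$, and Young's inequality in $t$ gives
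$$\norm{W}^{2}\lesssim h^{-\gamma}\norm{(h+|t|)^{-\gamma}}_{L^{p/2}(I-I)}\lesssim
\begin{cases}
h^{-2\gamma+2/p}&\text{if }\gamma>2/p,\\
h^{-\gamma}&\text{if }\gamma<2/p,\\
h^{-1}\log(1/h)&\text{if }\gamma=1,\ p=2.
\end{cases}$$
If $\gamma=2/p$ and $p>2$, we use instead the Hardy-Littlewood-Sobolev inequality: convolution with $|t|^{-2/p}$ maps $L^{p'}(\R)$ to $L^{p}(\R)$. This gives $\norm{W}^{2}\lesssim h^{-\gamma}$.

Now $\gamma-2/p$ has the sign of $p-\frac{2(k+1)}{n-1}$. This threshold equals $\frac{2n}{n-1}$ for $k=n-1$, equals $2$ for $k=n-2$, and is less than $2$ for smaller $k$. So in each case the bound obtained is $\Lambda(h)^{2}$.
\end{proof}

\section{Dispersion by Commutators}\label{commutators}

Let $a$ satisfy \eqref{convex}, and let $\psi\in C_{c}^{\infty}(\R^{d})$ be real and supported in $B$. Norms without a subscript are $L^{2}$ norms. Choose an initial time $s$, a point $x_{0}\in\R^{d}$ and a unit vector $\omega$, and put $\ell(x)=\omega\cdot(x-x_{0})$. No constant below depends on these three choices.

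Let $(X(r),\Xi(r))$ be the solution of $\dot{X}=\partial_{\xi}a$, $\dot{\Xi}=-\partial_{x}a$ that passes through $(x,\xi)$ at time $r=t$. The function $\zeta(t,x,\xi)=\ell(X(s))$ records where this trajectory started. It is constant along trajectories, so
\begin{equation}\label{transport}
\partial_{t}\zeta+\{a,\zeta\}=0.
\end{equation}
Integrating the equation for $X$ gives $\zeta=\ell-(t-s)b$, where $b(t,x,\xi)$ is the average of $\omega\cdot\partial_{\xi}a(r,X(r),\Xi(r))$ over $r$ between $s$ and $t$. As the derivatives of $a$ are bounded, $(X(r),\Xi(r))-(x,\xi)$ is $O(|r-t|)$ in $S$ for bounded times. Hence $b-\omega\cdot\partial_{\xi}a(t,x,\xi)$ is $O(|t-s|)$ in $S$. By \eqref{convex} there is therefore a bounded open interval $I\ni0$, depending only on $a$, such that for $t,s\in I$
\begin{equation}\label{monotone}
b\in S,\qquad\omega\cdot\partial_{\xi}b\geq c_{0}/2\ \text{ whenever }\xi\in B.
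\end{equation}
We keep $t,s\in I$ throughout, and define on $\mathcal{S}$
$$Z=Z(t)=h^{-1}\big(\ell-(t-s)b^{w}\big),\qquad\norm{f}_{N,t}=\sum_{j=0}^{N}\norm{Z(t)^{j}f}.$$
The operator $Z$ is symmetric and $Z(s)=\ell/h$. For the free Hamiltonian $|\xi|^{2}/2$ it would be a Galilean vector field.

\begin{lem}\label{energy}
For every $N$ and every $g\in\mathcal{S}$ we have $\norm{U(t,s)g}_{N,t}\lesssim\norm{g}_{N,s}$.
\end{lem}

\begin{proof}
By (C2) and (C3) we have $[Z,\Psi]\subset\Psi$, and by \eqref{transport} also $[L,Z]\in h\Psi$. Expanding $[L,Z^{N}]$ and moving each $Z$ to the right, we get $[L,Z^{N}]\in\sum_{j<N}h\Psi Z^{j}$. Let $v(t)=U(t,s)g$. Then \eqref{duhamel} applied to $Z^{N}v$ gives
$$\norm{Z(t)^{N}v(t)}\leq\norm{Z(s)^{N}g}+C\int_{I}\norm{v(r)}_{N-1,r}\,dr.$$
The lemma follows by induction on $N$, the case $N=0$ being unitarity.
\end{proof}

The next lemma is the heart of the proof.

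\begin{lem}\label{density}
Let $\theta$ be a positive multiple of $\omega$. For every $N$ and every $f\in\mathcal{S}$,
$$\left|\int e^{i\theta\cdot x}|\psi(hD)f|^{2}\,dx\right|\lesssim(1+|t-s||\theta|)^{-N}\norm{f}_{N,t}^{2},$$
uniformly in $\theta$. The integral vanishes if $h|\theta|>\operatorname{diam}B$.
\end{lem}

\begin{proof}
Let $E$ be multiplication by $e^{i\theta\cdot x}$ and put $\lambda=(t-s)|\theta|$. The integral equals $\langle Ec^{w}f,f\rangle$ with $c=\psi(\xi+h\theta)\psi(\xi)$. This symbol is supported in
$$F=\{(x,\xi):\xi\in B,\ \xi+h\theta\in B\},$$
which is empty if $h|\theta|>\operatorname{diam}B$. So we may assume that $h|\lambda|\lesssim1$. By (C1) we may also assume that $|\lambda|\geq1$. We show by induction on $N$ that for every $c\in S$ supported in $F$ and all $f,g\in\mathcal{S}$,
\begin{equation}\label{induction}
|\langle Ec^{w}f,g\rangle|\lesssim|\lambda|^{-N}\norm{f}_{N,t}\norm{g}_{N,t}.
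\end{equation}
For $N=0$ this is (C1).

Conjugation by $E$ fixes $\ell$ and, by (C3), turns $b$ into $b(t,x,\xi+h\theta)$. This gives the exact identity
\begin{equation}\label{identity}
EZ-ZE=\lambda Eq^{w},\qquad q=\int_{0}^{1}(\omega\cdot\partial_{\xi}b)(t,x,\xi+\sigma h\theta)\,d\sigma.
\end{equation}
Here $q\in S$. Since $B$ is convex, \eqref{monotone} shows that $q\geq c_{0}/2$ on $F$. Thus $c_{1}=c/q$ lies in $S$ and is supported in $F$. By (C2) and (C3) there are $c_{2},c_{3}\in S$, also supported in $F$, such that
$$c^{w}=q^{w}c_{1}^{w}+hc_{2}^{w},\qquad Zc_{1}^{w}=c_{1}^{w}Z+c_{3}^{w}\qquad\text{modulo }h^{N}\Psi.$$
Combining these with \eqref{identity}, we obtain
\begin{multline*}
\langle Ec^{w}f,g\rangle=\lambda^{-1}\Big(\langle Ec_{1}^{w}Zf,g\rangle-\langle Ec_{1}^{w}f,Zg\rangle+\langle Ec_{3}^{w}f,g\rangle\Big)\\
+h\langle Ec_{2}^{w}f,g\rangle+O(h^{N})\norm{f}\norm{g}.
\end{multline*}
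Apply the case $N-1$ of \eqref{induction} to the four inner products on the right. As $h\lesssim|\lambda|^{-1}$ and $\norm{Zf}_{N-1,t}\leq\norm{f}_{N,t}$, this proves the case $N$.
\end{proof}

In the following proposition $m$ is any integer with $1\leq m\leq d$. We split $x=(y,z)\in\R^{d-m}\times\R^{m}$ and write $R_{z}v=v(\cdot,z)$, with the convention $L^{2}(\R^{0})=\mathbb{C}$.

\begin{prop}\label{dispersive}
Uniformly in $t,s\in I$ and $z_{0},z_{1}\in\R^{m}$,
$$\norm{R_{z_{1}}\psi(hD)U(t,s)\psi(hD)R_{z_{0}}^{\star}}_{L^{2}(\R^{d-m})\to L^{2}(\R^{d-m})}\lesssim\big(h(h+|t-s|)\big)^{-\frac{m}{2}}.$$
\end{prop}

\begin{proof}
Let $f\in\mathcal{S}(\R^{d-m})$ have norm one, and put
$$g=\psi(hD)\big(f(y)\delta(z-z_{0})\big),\qquad v=\psi(hD)U(t,s)g,\qquad\rho(z)=\int|v(y,z)|^{2}\,dy.$$
We have to bound $\rho(z_{1})$. Write $\xi=(\xi_{y},\xi_{z})$. The semiclassical Fourier transform of $((z-z_{0})/h)^{\alpha}g$ has modulus $|\partial_{\xi_{z}}^{\alpha}\psi(\xi)||\hat{f}(\xi_{y})|$, so Plancherel's theorem gives
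\begin{equation}\label{data}
\norm{\big((z-z_{0})/h\big)^{\alpha}g}^{2}\leq(2\pi h)^{-m}\sup_{\xi_{y}}\int|\partial_{\xi_{z}}^{\alpha}\psi|^{2}\,d\xi_{z}\lesssim h^{-m}.
\end{equation}
Given $\vartheta\in\R^{m}\setminus\{0\}$, take $\theta=(0,\vartheta)$, $\omega=\theta/|\theta|$ and $x_{0}=(0,z_{0})$. Then $|\ell|\leq|z-z_{0}|$, so $\norm{g}_{N,s}^{2}\lesssim h^{-m}$ by \eqref{data}. Lemmas \ref{energy} and \ref{density} with $N=m+1$ now show that
$$\left|\int e^{i\vartheta\cdot z}\rho(z)\,dz\right|\lesssim h^{-m}(1+|t-s||\vartheta|)^{-m-1},$$
and that the left side vanishes unless $|\vartheta|\leq C/h$. By Fourier inversion,
$$\rho(z_{1})\lesssim h^{-m}\int_{|\vartheta|\leq C/h}\frac{d\vartheta}{(1+|t-s||\vartheta|)^{m+1}}\lesssim h^{-m}\min\big(h^{-m},|t-s|^{-m}\big).$$
This is the square of the required bound, up to a constant.
\end{proof}

\section{Completion of Proof}\label{completion}

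Let $\nu$ lie over $Y$, and take the coordinates and the symbol $a$ given by Proposition \ref{reduction}. Take $I$ as in Section \ref{commutators}, and choose $\psi$ equal to $1$ near $\xi_{0}$. With $R_{0}$ the restriction from $\R^{d}$ to $\{z=0\}=\R^{k-1}$, set
$$W(t)=R_{0}\psi(hD)U(t,0),\quad\text{so that}\quad W(t)W(s)^{\star}=R_{0}\psi(hD)U(t,s)\psi(hD)R_{0}^{\star}.$$
Proposition \ref{dispersive} with $m=n-k$ is \eqref{two}. With $m=n-1$ it is a pointwise bound on the kernel of $\psi(hD)U(t,s)\psi(hD)$, and restricting that kernel gives \eqref{one}. Hence Proposition \ref{ttstar} applies to $W$.

Let $\chi$ be supported so near $\nu$ that Proposition \ref{reduction} applies, and that $t\in I$ and $\psi(\xi)=1$ on a neighbourhood of $\supp\chi$. Then $w=\chi(t,x,hD)u$ has compact support in $I\times\R^{d}$, and $Lw=hf$ with $\norm{f}_{L^{2}(\R^{n})}\lesssim1$. Starting \eqref{duhamel} at a time where $w$ vanishes gives
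$$R_{0}\psi(hD_{x})w(t)=i\int_{I}\mathbf{1}_{\{s<t\}}\,W(t)U(0,s)f(s)\,ds,\qquad t\in I.$$
By Minkowski's inequality, Proposition \ref{ttstar} and the unitarity of $U(0,s)$,
$$\norm{R_{0}\psi(hD_{x})w}_{L^{p}(I\times\R^{k-1})}\lesssim\Lambda(h)\int_{I}\norm{f(s)}_{L^{2}(\R^{d})}\,ds\lesssim\Lambda(h).$$
Since $1-\psi$ and $\chi$ have disjoint supports, $w-\psi(hD_{x})w$ is uniformly $O(h^{\infty})$. As $w$ has compact support, we conclude that $\norm{w}_{L^{p}(Y)}\lesssim\Lambda(h)$.

Finally, $u$ is localised to a compact subset of $T^{\star}M$, and the part of this set lying over $Y$ is compact. A partition of unity therefore writes $u$ as a finite sum of such functions $w$, plus a term that is $O(h^{\infty})$ on $Y$. Summing the estimates proves Theorem \ref{main}. \qed

\end{document}
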